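\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\LP}{\overline{\mathcal{H}}}
\newcommand{\NV}{\mathcal{N}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Stability Preservers on the Symmetrized Bidisc]{The P\'olya-Schur
Program Beyond Product Domains.\\ Linear Operators Preserving Stability on the
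Symmetrized Bidisc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Borcea and Br\"and\'en classified the linear operators on polynomials that
preserve non-vanishing on a product of circular domains. We extend their
classification, in every degree, to the symmetrized bidisc and to its products
with polydiscs. In degree two we also cover the symmetrized polydiscs of all
dimensions. The symbol of an operator is now its value on the dual Cauchy
kernel, and the main step is an analog of Grace's apolarity theorem for Schur
expansions. The resulting operators on symmetric polynomials need not be
restrictions of stability preservers defined on all polynomials.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A polynomial with no zero in a set $\Omega\subset\CC^n$ is called
$\Omega$-{\em stable}. A linear operator {\em preserves} $\Omega$-stability if
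it sends each $\Omega$-stable polynomial in its domain to an $\Omega$-stable
polynomial or to zero. Such operators drive most proofs of Lee-Yang theorems
and many proofs of real-rootedness in combinatorics. The two basic questions
about them are the following.

\begin{problem}\label{p1}
Given $\Omega$ and a bound on the degree, describe the preservers of
$\Omega$-stability on the space of polynomials obeying that bound.
\end{problem}

\begin{problem}\label{p2}
Describe the preservers of $\Omega$-stability on the space of all polynomials.
\end{problem}

Borcea and Br\"and\'en solved both problems for a circular domain in the plane
\cite{BB0}, and then for products of circular domains \cite{BB}. For a product
of upper half-planes, an operator $T$ of rank at least two on polynomials of
multi-degree at most $\kappa$ preserves stability exactly when its symbol
$T[(z+w)^\kappa]$ is stable. Later work treats circular regions with other
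boundary conventions \cite{Le,Me}, zeros in a strip \cite{BC}, zeros in an
interval or a half-line \cite{Br3}, Problem~\ref{p2} for bounded planar sets
\cite{GL}, and spaces of entire functions \cite{Br2}. In each of these
classifications $\Omega$ is a planar set or a product of planar sets. For tubes
over convex cones the question was raised in \cite[Problem 5.1]{Br2}, and there
are results for particular operators, most recently Liu's criterion for heat
flows \cite{Liu}. We know of no published solution of Problem~\ref{p1}, in all
degrees, for a domain that is not equivalent to a product of planar sets. The
product structure is central to the proof in \cite{BB}, which handles one
variable at a time.

This paper solves both problems for such a domain. For $C\subset\CC$ put
$$
\GG_n(C)=\{(e_1(z),\ldots,e_n(z)):z\in C^n\},
$$
where $e_j$ is the $j$-th elementary symmetric polynomial. For the unit disc
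$\DD$ this is the {\em symmetrized polydisc} $\GG_n$. The symmetrized bidisc
$\GG_2$ is not biholomorphic to the bidisc, nor to any other convex domain
\cite{Co}. A polynomial of total degree at most $k$ on $\GG_n(C)$ is the same
thing as a symmetric polynomial on $C^n$ of degree at most $k$ in each
variable. Thus we are asking about operators that are defined on symmetric
polynomials only.

For $\GG_2$ the answer is as follows. An operator $T$ of rank at least two on
the polynomials of total degree at most $k$ in $u_1,u_2$ preserves
$\GG_2$-stability if and only if
$$
T\Big[\prod_{j=1}^k(1+u_1w_j+u_2w_j^2)\Big]\neq0\qquad
\text{for all }u\in\GG_2,\ w\in\DD^k.
$$
We prove this with any number of additional variables, so that the main theorem
of \cite{BB} is the case $k=0$. In the half-plane model we also give the real
and the transcendental versions. A duality then settles degree two on $\GG_n$
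for every $n$.

These results cannot be obtained by extending $T$ to non-symmetric polynomials
and quoting \cite{BB}, because a stability preserving extension may not exist
(Proposition~\ref{noext}). We deduce them from an apolarity theorem. If
$\sum f_\lambda s_\lambda(z_1,\ldots,z_n)$ and
$\sum g_\mu s_\mu(w_1,\ldots,w_k)$ have no zeros in the closed polydiscs, their
degrees in each variable are at most $k$ and $n$ respectively, and
$\min(n,k)\le2$, then $\sum f_\lambda g_{\lambda'}\ne0$. To prove it we
represent a real symmetric stable polynomial in two variables by a pair of
Hermitian matrices. We then twist the polarization of \cite{BB} by the unitary
matrix that relates their eigenbases. The twist depends on the polynomial, and
this is what gets around the lack of a linear extension.

The case $\min(n,k)\ge3$ is not settled here; see \S\ref{s-further}.

\section{Operator Symbols and Symmetric Stable Polynomials}\label{s-symb}

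Let $H=\{z\in\CC:\Im z>0\}$. A polynomial is {\em stable} if it does not vanish
when all its variables lie in $H$, and {\em real stable} if in addition its
coefficients are real. We work with $H$ until \S\ref{s-disc}.

\subsection{The Algebraic and the Transcendental Symbol}

For $n,k\in\NN=\{0,1,\ldots\}$ let $\Lambda_{n,k}$ be the space of complex
symmetric polynomials in $n$ variables of degree at most $k$ in each variable.
The variables of $\Lambda_{n,k}$ are written $z=(z_1,\ldots,z_n)$ and those of
$\Lambda_{k,n}$ are written $w=(w_1,\ldots,w_k)$. The Schur polynomials
$s_\lambda(z)$, where $\lambda$ has at most $n$ parts and $\lambda_1\le k$,
form a basis of $\Lambda_{n,k}$. Write $\lambda'$ for the conjugate partition
and $\tilde\lambda=(n-\lambda'_k,\ldots,n-\lambda'_1)$. The dual Cauchy
identity \cite[\S I.4]{Mac} reads
\begin{equation}\label{cauchy}
K(z,w):=\prod_{i=1}^n\prod_{j=1}^k(z_i+w_j)
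=\sum_\lambda s_\lambda(z)s_{\tilde\lambda}(w).
\end{equation}

Let $y=(y_1,\ldots,y_m)$ be further variables. For $\kappa\in\NN^m$ let
$\CC_\kappa[y]$ consist of the polynomials of degree at most $\kappa_j$ in
$y_j$, and put
$$
V_{n,k,\kappa}=\Lambda_{n,k}\otimes\CC_\kappa[y].
$$
A superscript $\RR$ indicates real coefficients. Our operators take values in
$\CC[x]$, where $x=(x_1,\ldots,x_l)$ and $l$ is arbitrary. Taking for $x$ a
copy of $(z,y)$ covers the preservers of $\GG_n(H)\times H^m$-stability. The
{\em algebraic symbol} of a linear operator $T:V_{n,k,\kappa}\to\CC[x]$ is
$$
G_T(x,w,v)=T\big[K(z,w)(y+v)^\kappa\big]
=\sum_{\lambda}\sum_{\alpha\le\kappa}\binom\kappa\alpha
T(s_\lambda y^\alpha)\,s_{\tilde\lambda}(w)\,v^{\kappa-\alpha},
$$
in the usual multi-index notation. It determines $T$. Our main result solves
Problem~\ref{p1}.

\begin{theorem}\label{main}
Suppose that $\min(n,k)\le2$. A linear operator $T:V_{n,k,\kappa}\to\CC[x]$
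preserves stability if and only if
\begin{itemize}
\item[(a)] its range lies in the span of one stable polynomial, or
\item[(b)] $G_T(x,w,v)$ is stable.
\end{itemize}
\end{theorem}

Over the reals there is one more possibility.

\begin{theorem}\label{main-real}
Suppose that $\min(n,k)\le2$. A linear operator
$T:V^\RR_{n,k,\kappa}\to\RR[x]$ preserves real stability if and only if
\begin{itemize}
\item[(a)] its range has dimension at most two and consists of real stable
polynomials and zero, or
\item[(b)] $G_T(x,w,v)$ is stable, or
\item[(c)] $G_T(x,-w,-v)$ is stable.
\end{itemize}
\end{theorem}

For Problem~\ref{p2} take $n=2$. Let $V=\bigcup_{k,\kappa}V_{2,k,\kappa}$ be
the space of all polynomials in $z_1,z_2,y$ that are symmetric in $z_1,z_2$.
The {\em transcendental symbols} of $T:V\to\CC[x]$ are the formal power series
$$
\overline G_{T,k}(x,w,v)=\sum_{\alpha\in\NN^m}
T\Big[y^\alpha\prod_{j=1}^k(z_1+w_j)(z_2+w_j)\Big]\frac{(-v)^\alpha}{\alpha!},
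\qquad k\in\NN.
$$
Let $\LP$ denote the class of locally uniform limits of stable polynomials. It
contains the zero function.

\begin{theorem}\label{trans}
A linear operator $T:V\to\CC[x]$ preserves stability if and only if
\begin{itemize}
\item[(a)] its range lies in the span of one stable polynomial, or
\item[(b)] $\overline G_{T,k}(x,w,v)\in\LP$ for all $k$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{trans-real}
A linear operator $T:V^\RR\to\RR[x]$ preserves real stability if and only if
\begin{itemize}
\item[(a)] its range has dimension at most two and consists of real stable
polynomials and zero, or
\item[(b)] $\overline G_{T,k}(x,w,v)\in\LP$ for all $k$, or
\item[(c)] $\overline G_{T,k}(x,-w,-v)\in\LP$ for all $k$.
\end{itemize}
\end{theorem}

\subsection{Basic Properties of Stable Polynomials}

By Hurwitz' theorem, a limit of stable polynomials of bounded degree is stable
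or zero. The same holds for a partial derivative of a stable polynomial, and
for the result of giving one variable a real value. We also use the following
results of Borcea and Br\"and\'en. In \cite{BB} the two groups of variables in
(i) and (v) have the same size. The form given here follows by adding unused
variables.

\begin{theorem}[\cite{BB}]\label{BB}
\leavevmode
\begin{itemize}
\item[(i)] {\rm(Theorem 1.1)} A linear operator $T:\CC_\kappa[y]\to\CC[x]$
preserves stability if and only if its range lies in the span of one stable
polynomial or $T[(y+v)^\kappa]$ is stable.
\item[(ii)] {\rm(Proposition 2.4)} Let $g(w_1,\ldots,w_k)$ be stable and of
degree at most two in each variable. Then its polarization $\Pi g(a,b)$,
obtained by replacing $w_j^2$ with $a_jb_j$ and $w_j$ with $(a_j+b_j)/2$ in
every monomial, is stable.
\item[(iii)] {\rm(Lemma 1.8, Theorem 1.9, Corollary 1.10)} Let $f_1,f_2$ be
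real polynomials, not both zero. All non-zero real linear combinations of them
are stable if and only if $f_1+if_2$ or $f_1-if_2$ is stable. If both are
stable, then $f_1,f_2$ are linearly dependent. If $f_1+if_2$ is stable and
$f_2\ne0$, then $\Im(f_1/f_2)\ge0$ whenever all variables lie in $H$.
\item[(iv)] {\rm(Lemma 3.2)} A real vector space whose non-zero elements are
real stable polynomials has dimension at most two.
\item[(v)] {\rm(Theorem 5.1)} A formal series $\sum_\alpha P_\alpha(x)v^\alpha$
with polynomial coefficients lies in $\LP$ if and only if
$\sum_{\alpha\le\kappa}\frac{\kappa!}{(\kappa-\alpha)!}P_\alpha(x)v^\alpha$ is
stable or zero for every $\kappa$.
\end{itemize}
\end{theorem}

Call $F\in V_{n,k,\kappa}$ {\em strongly stable} if for some $c>0$
$$
|F(z,y)|\ge c\prod_i(1+|z_i|)^k\prod_j(1+|y_j|)^{\kappa_j}
\qquad\text{on }H^{n+m}.
$$
With $m=0$ this defines strong stability in $\Lambda_{n,k}$, and likewise in
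$\Lambda_{k,n}$. Every element of $V_{n,k,\kappa}$ is bounded by a multiple of
the product on the right. Hence the strongly stable elements form an open set.
This set contains $K(z,w)(y+v)^\kappa$ for each fixed $(w,v)\in H^{k+m}$.

For $0\le t\le1$ and $f\in\Lambda_{n,k}$ put
$$
\phi_t(\zeta)=\frac{\zeta+it}{1-it\zeta},\qquad
(\Phi_tf)(z)=f(\phi_t(z_1),\ldots,\phi_t(z_n))\prod_{j=1}^n(1-itz_j)^k.
$$
Then $\Phi_t$ is a linear operator on $\Lambda_{n,k}$ that depends continuously
on $t$. We use the same notation on $\Lambda_{k,n}$.

\begin{lemma}\label{flow}
If $f\in\Lambda_{n,k}$ is stable, then $\Phi_tf$ is strongly stable for
$0<t\le1$. Moreover $\Phi_0f=f$, and $\Phi_1f$ is a non-zero multiple of
$\prod_j(z_j+i)^k$.
\end{lemma}

\begin{proof}
Fix $t>0$. On $H$ the quantity $|1-it\zeta|=t|\zeta+i/t|$ is comparable to
$1+|\zeta|$, and
$$
\Im\phi_t(\zeta)=\frac{(1+t^2)\Im\zeta+t(1+|\zeta|^2)}{|1-it\zeta|^2}.
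$$
So $\phi_t(H)$ lies in a compact subset of $H$, which gives the first claim.
The others hold because $\phi_0$ is the identity and $\phi_1\equiv i$.
\end{proof}

\section{Algebraic Classification: Sufficiency}\label{s-suff}

\subsection{Symmetric Polynomials and Pairs of Hermitian Matrices}

Throughout this section
$$
s=\frac{z_1+z_2}2,\qquad r=\frac{z_1-z_2}2,
$$
so that the transposition of $z_1$ and $z_2$ is the reflection $r\mapsto-r$.
We need a version of the Helton-Vinnikov theorem \cite{HV} that respects this
reflection. Versions for cyclic and dihedral groups are in \cite{LP,PV}, and
contractive representations on the symmetrized bidisc are in \cite{BW}. The
exact size of the matrices matters to us, so we include a proof. It adapts
Hanselka's method of scaled trace forms \cite{Ha} and uses two classical facts.
\begin{itemize}
\item (Witt \cite{Wi}) Let $W$ be a finite union of arcs in the real locus of a
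smooth irreducible projective real curve. There is a non-zero real rational
function that, apart from finitely many points, is negative on $W$ and positive
on the rest of the real locus.
\item (Matrix Fej\'er-Riesz theorem \cite{Ya}) If a $d\times d$ matrix
$\Gamma(r)$ over $\CC[r]$ is positive semidefinite for real $r$, then there is
a $d\times d$ matrix $Q$ over $\CC[r]$ with $\Gamma(r)=Q(r)^*Q(r)$ for real
$r$.
\end{itemize}

\begin{lemma}\label{equiv}
Let $F\in\RR[s,\rho]$ be monic of degree $d$ in $s$, and suppose that
$F(\cdot,\rho)$ has only real zeros for every $\rho\ge0$. Then there are a
$d\times d$ matrix $M(r)$ over $\CC[r]$, Hermitian for real $r$, and a constant
unitary matrix $J$ with $J^2=I$, such that
$$
F(s,r^2)=\det(sI-M(r)),\qquad JM(r)J=M(-r).
$$
\end{lemma}

\begin{proof}
The irreducible factors of $F$ may be taken monic in $s$, and they inherit the
hypothesis. By forming direct sums we may therefore assume that $F$ is
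irreducible. Its discriminant with respect to $s$ is then non-zero. The curve
$F=0$ has smooth real points, so it is irreducible over $\CC$ as well.

Let $X$ and $Y$ be the normalizations of the affine complex curves
$F(s,r^2)=0$ and $F(s,\rho)=0$. The curve $X$ may be disconnected. Its algebra
of rational functions is $\mathcal A=\CC(r)[s]/(F(s,r^2))$. Complex conjugation
$P\mapsto\bar P$ and the map $\sigma$ induced by $r\mapsto-r$ are commuting
involutions of $X$. For $h\in\mathcal A$ put $h^*(P)=\overline{h(\bar P)}$. The
map $\pi:X\to Y$ given by $\rho=r^2$ commutes with conjugation, satisfies
$\pi\circ\sigma=\pi$, and is a local isomorphism where $r\neq0$.

\smallskip
{\em Step 1: if $r(P)$ is real, then $\bar P=P$ and $dr$ does not vanish at
$P$.} For all but finitely many real $r_0$, the fibre of $r$ over $r_0$
consists of $d$ points with distinct real values of $s$. These points are real.
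The map $r:X\to\CC$ is open, so $P$ is a limit of such points and is itself
real. Choose a local coordinate $t$ at $P$ in which conjugation is
$t\mapsto\bar t$ and $r=r(P)\pm t^\nu$. If $\nu\ge2$, then
$t=\epsilon\exp(i\pi/\nu)$ is a non-real point at which $r$ is real. Hence
$\nu=1$.

\smallskip
{\em Step 2: choice of a divisor.} Orient the circles that form the real locus
of the smooth projective model of $Y$. Let $W$ be the set of real points of $Y$
at which $\rho<0$ and $d\rho<0$, and let $c$ be the function given by Witt's
theorem. Away from its poles, $c\ge0$ at the real points with $\rho>0$, and
$c\,d\rho\ge0$ at the real points with $\rho<0$. Regard $c$ as an invertible
element of $\mathcal A$, so that $c^*=c=c\circ\sigma$. The divisor $\Delta$ of
$c\,dr$ on $X$ is invariant under $\sigma$ and under conjugation.

We claim that $\Delta(P)$ is even whenever $\bar P\in\{P,\sigma P\}$. If
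$\bar P=P$, then $dr$ has order zero at $P$ by Step 1. Also $c$ is non-negative
on the punctured real arc through $P$, because $\rho=r^2>0$ there. So its order
is even. If $\bar P=\sigma P\ne P$, then $r(P)$ is purely imaginary, and it is
non-zero by Step~1. Thus $\pi(P)$ is a real point with $\rho<0$. Since
$d\rho=2r\,dr$, the number $\Delta(P)$ is the order of $c\,d\rho$ at $\pi(P)$.
This is even because $c\,d\rho$ does not change sign there.

It follows that
$$
\Delta=D+\bar D\quad\text{for a divisor $D$ with }\sigma D=D.
$$
Indeed, consider an orbit $\{P,\sigma P,\bar P,\sigma\bar P\}$. If
$\bar P\in\{P,\sigma P\}$, put $D=\Delta/2$ on it. Otherwise put $D=\Delta$ on
$\{P,\sigma P\}$ and $D=0$ on $\{\bar P,\sigma\bar P\}$.

\smallskip
{\em Step 3: an orthonormal basis.} For a divisor $E$ on $X$ let
$$
\mathcal I(E)=\{h\in\mathcal A:\ord_Ph\ge-E(P)\text{ for all }P\in X\}.
$$
This is a free $\CC[r]$-module of rank $d$. The different of $r:X\to\CC$ is
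$\dv(dr)$. Hence the dual of $\mathcal I(E)$ under the trace pairing of
$\mathcal A$ over $\CC(r)$ is $\mathcal I(\dv(dr)-E)$. In particular the dual
of $c\,\mathcal I(D)^*=\mathcal I(\bar D-\dv c)$ is
$\mathcal I(\Delta-\bar D)=\mathcal I(D)$. This says that the Hermitian form
$$
\beta(h,h')=\Tr(c\,h^*h')
$$
on $\mathcal I(D)$ has Gram matrix $\Gamma\in GL_d(\CC[r])$ in any basis. For
all but finitely many real $r_0$ we have
$$
\beta(h,h)(r_0)=\sum_{r(P)=r_0}c(P)|h(P)|^2\ge0.
$$
So $\Gamma$ is positive semidefinite on $\RR$, and $\Gamma=Q^*Q$. The
polynomial $\det Q$ divides the non-zero constant $\det\Gamma$, whence
$Q\in GL_d(\CC[r])$. Therefore $\mathcal I(D)$ has a $\beta$-orthonormal basis
$h_1,\ldots,h_d$.

\smallskip
{\em Step 4: the matrices.} Let $M(r)$ be the matrix of multiplication by $s$
in this basis. Its characteristic polynomial is $F(\cdot,r^2)$, and it is
Hermitian for real $r$ because $s^*=s$. The map $h\mapsto h\circ\sigma$
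preserves $\mathcal I(D)$, and
$\beta(h\circ\sigma,h'\circ\sigma)(r)=\beta(h,h')(-r)$. Hence
$h_j\circ\sigma=\sum_iJ_{ij}(r)h_i$ for a polynomial matrix $J(r)$ that is
unitary on $\RR$. Its entries are bounded on $\RR$, so $J$ is constant. Now
$\sigma^2=1$ gives $J^2=I$, and $s\circ\sigma=s$ gives $JM(-r)=M(r)J$.
\end{proof}

\begin{proposition}\label{detrep}
Let $f\in\Lambda_{2,k}$ be real stable, and suppose that its coefficient of
$(z_1z_2)^k$ is one. Then there are Hermitian $k\times k$ matrices $A,B$ with
$$
f(z_1,z_2)=\det\big((sI+A)(sI+B)-r^2I\big).
$$
\end{proposition}

\begin{proof}
By symmetry $f=F(s,r^2)$, where $F$ is real and monic of degree $2k$ in $s$. If
$r$ is real and $s\in H$, then $s\pm r\in H$. So $F$ satisfies the hypothesis
of Lemma~\ref{equiv}. Let $M$ and $J$ be as in that lemma.

Since $f$ has total degree $2k$, the zeros of $F(\cdot,r^2)$ are $O(|r|)$ as
$r\to\pm\infty$. They are the eigenvalues of the Hermitian matrix $M(r)$, so
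$M(r)=M_0+rM_1$ with $M_0,M_1$ Hermitian. Here $M_0$ commutes with $J$ and
$M_1$ anticommutes with $J$. Comparing terms of degree $2k$ gives
$\det(sI-rM_1)=(s^2-r^2)^k$, so $M_1^2=I$. Thus $M_1$ maps $\ker(J-I)$
isometrically onto its orthogonal complement $\ker(J+I)$, and both spaces have
dimension $k$. Take an orthonormal basis of the first space, followed by its
image under $-M_1$. In this basis
$$
sI-M(r)=\begin{pmatrix}sI+A&rI\\ rI&sI+B\end{pmatrix}
$$
with $A,B$ Hermitian. The two lower blocks commute, and the formula follows.
\end{proof}

\subsection{Twisted Polarization and Apolarity}

Define a non-degenerate bilinear pairing of $\Lambda_{n,k}$ with
$\Lambda_{k,n}$ by $\langle s_\lambda,s_{\tilde\mu}\rangle=\delta_{\lambda\mu}$.
By \eqref{cauchy},
\begin{equation}\label{repro}
\langle K(\cdot,w),g\rangle=g(w),\qquad \langle f,K(z,\cdot)\rangle=f(z).
\end{equation}
Either identity determines the pairing, so the two spaces play symmetric roles.
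For $n=1$ the next theorem is a form of Grace's apolarity theorem.

\begin{theorem}\label{grace}
Suppose that $\min(n,k)\le2$. If $f\in\Lambda_{n,k}$ and $g\in\Lambda_{k,n}$
are stable and one of them is strongly stable, then $\langle f,g\rangle\neq0$.
\end{theorem}

The polarization of $(z_1+w)(z_2+w)$ with respect to $w$ is
$$
q(z;a,b)=z_1z_2+\tfrac12(z_1+z_2)(a+b)+ab=(s+a)(s+b)-r^2.
$$
Given a unitary $k\times k$ matrix $U$ and $a,b\in\CC^k$, put
$$
f_{U,a,b}(z)=\det\big[U_{ij}\,q(z;a_i,b_j)\big]_{i,j=1}^k\in\Lambda_{2,k}.
$$
For $U=I$ this is the ordinary polarization of $K(z,w)$.

\begin{lemma}\label{twist}
If $g\in\Lambda_{k,2}$ is stable and $a,b\in H^k$, then
$\langle f_{U,a,b},g\rangle\ne0$.
\end{lemma}

\begin{proof}
Polarizing the first identity in \eqref{repro} with respect to $w$ gives
$$
\Big\langle\prod_{i=1}^kq(\cdot\,;a_i,b_i),g\Big\rangle=\Pi g(a,b).
$$
Expanding the determinant we obtain
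$\langle f_{U,a,b},g\rangle=(\Theta\Pi g)(a,b)$, where $\Theta$ acts on
multi-affine polynomials in $a,b$ by
$$
(\Theta P)(a,b)=\sum_{\tau\in S_k}\operatorname{sgn}(\tau)
\Big(\prod_{i=1}^kU_{i\tau(i)}\Big)P(a,b_{\tau(1)},\ldots,b_{\tau(k)}).
$$
The image of $\prod_i(a_i+a_i')(b_i+b_i')$ under $\Theta$ is
$\prod_i(a_i+a_i')$ times
\begin{equation}\label{ruelle}
\det\big[U_{ij}(b_i'+b_j)\big]
=\det U\cdot\det\big(\diag(b')+U\diag(b)U^*\big).
\end{equation}
For $b,b'\in H^k$ the last matrix has positive definite imaginary part, so it
is invertible. By Theorem~\ref{BB}\,(i), $\Theta$ preserves stability. With
Theorem~\ref{BB}\,(ii) it follows that $\Theta\Pi g$ is stable or zero. It is
not zero, because it equals $\det U\cdot\Pi g$ when $b_1=\cdots=b_k$.
\end{proof}

Up to a sign change, the determinants \eqref{ruelle} are examples of Ruelle's
Grace-like polynomials \cite{Ru}.

\begin{proof}[Proof of Theorem~\ref{grace}]
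The case $nk=0$ is trivial, and by symmetry we may assume that $n\in\{1,2\}$.
Let $\NV$ be the set of all $f\in\Lambda_{n,k}$ such that
$\langle f,g\rangle\neq0$ for every strongly stable $g$. The set
$\NV\cup\{0\}$ is closed. Indeed, if $f\ne0$ and the hyperplane
$\langle f,\cdot\rangle=0$ meets the open set of strongly stable polynomials,
then the same is true for all $f'$ near $f$. We show that $\NV$ contains every
stable $f$.

First let $f$ be real stable with coefficient of $(z_1\cdots z_n)^k$ equal to
one. If $n=1$, then $f$ is a limit of polynomials $K(\cdot,w)$ with $w\in H^k$,
and these lie in $\NV$ by \eqref{repro}. If $n=2$, take $A,B$ from
Proposition~\ref{detrep}. After a unitary conjugation, $A=\diag(a)$ and
$B=U\diag(b)U^*$ with $a,b\in\RR^k$ and $U$ unitary. The $(i,j)$ entry of
$\big((sI+A)(sI+B)-r^2I\big)U$ is $U_{ij}\,q(z;a_i,b_j)$. Hence
$$
\det U\cdot f=f_{U,a,b}.
$$
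Approximating $a$ and $b$ by points of $H^k$ and using Lemma~\ref{twist}, we
get $f\in\NV$.

Next let $f$ be any real stable element. For real $\epsilon$ the polynomial
$$
f\Big(\frac{z_1}{1+\epsilon z_1},\ldots,\frac{z_n}{1+\epsilon z_n}\Big)
\prod_j(1+\epsilon z_j)^k
$$
is real stable and tends to $f$ as $\epsilon\to0$. Its coefficient of
$(z_1\cdots z_n)^k$ is $\epsilon^{nk}f(1/\epsilon,\ldots,1/\epsilon)$. This is
non-zero for small $\epsilon\neq0$, since $f(t,\ldots,t)\not\equiv0$. So again
$f\in\NV$.

Now let $f=f_1+if_2$ be stable, with $f_1,f_2$ real. If $f_1,f_2$ are linearly
dependent, then $f$ is a multiple of a real stable polynomial and we are done.
Otherwise Theorem~\ref{BB}\,(iii) and the previous paragraph show that every
non-trivial real combination of $f_1,f_2$ lies in $\NV$. Let $g$ be strongly
stable. By Lemma~\ref{flow} so is $\Phi_tg$ for $0\le t\le1$. Hence
$$
\psi(t)=\frac{\langle f_1,\Phi_tg\rangle}{\langle f_2,\Phi_tg\rangle},
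\qquad0\le t\le1,
$$
is a continuous function that takes no real value. The polynomial $\Phi_1g$ is
a multiple of $K((i,\ldots,i),\cdot)$. So $\psi(1)=(f_1/f_2)(i,\ldots,i)$ by
\eqref{repro}, and $\Im\psi(1)\ge0$ by Theorem~\ref{BB}\,(iii). It follows that
$\psi(0)\in H$, and
$$
\langle f,g\rangle=(\psi(0)+i)\langle f_2,g\rangle\ne0.
$$

This proves the theorem when $g$ is strongly stable. Finally let $g$ be merely
stable. For $t>0$ we have shown that $\Phi_tg$ has non-zero pairing with every
strongly stable $f$. By the closedness argument above, with the two spaces
exchanged, the same holds for $g=\lim_{t\to0}\Phi_tg$.
\end{proof}

\begin{proof}[Proof of Sufficiency in Theorem~\ref{main}]
Case (a) is clear. Suppose that $G_T$ is stable, and let $F\in V_{n,k,\kappa}$
be stable. For $0\le t\le1$ define the polynomial
$$
\Psi_t(x,y,v)=\big\langle F(\cdot,y),\,\Phi_t[G_T(x,\cdot,v)]\big\rangle.
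$$
For $t>0$ it is stable, by Lemma~\ref{flow} and Theorem~\ref{grace}. Hence
$\Psi_0$ is stable or zero. Let $\mathcal C$ be the linear operator that sends
$x^\gamma y^\alpha v^{\kappa-\alpha}$ to $\binom\kappa\alpha^{-1}x^\gamma$ and
all other monomials to zero. Then
$$
T(F)=\mathcal C(\Psi_0),
$$
as one checks on the basis elements $F=s_\lambda y^\alpha$. For every $\gamma$
we have
$$
\mathcal C\big[(x+x')^\gamma(y+y')^\kappa(v+v')^\kappa\big]
=(x+x')^\gamma(y'+v')^\kappa .
$$
So $\mathcal C$ preserves stability on polynomials of degree at most $\kappa$
in $y$ and in $v$, by Theorem~\ref{BB}\,(i). Thus $T(F)$ is stable or zero.
\end{proof}

\section{Algebraic Classification: Necessity over $\CC$}\label{s-nec}

The necessity arguments in this section and the next are those of
\cite[\S\S3--4]{BB}, applied to the kernel $K$. They are valid for all $n$ and
$k$. For $\xi=(w,v)\in H^{k+m}$ write
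$$
P_\xi(z,y)=K(z,w)(y+v)^\kappa.
$$
This is a strongly stable element of $V_{n,k,\kappa}$, and
$T(P_\xi)=G_T(\cdot,\xi)$.

\begin{proof}[Proof of Necessity in Theorem~\ref{main}]
Let $T$ preserve stability. If $T(P_\xi)\neq0$ for every $\xi\in H^{k+m}$, then
each $T(P_\xi)$ is stable, and (b) holds. Suppose instead that $T(P_\xi)=0$ for
some $\xi$. For any $F$ and small $\epsilon>0$ the polynomial
$P_\xi+\epsilon F$ is stable, so $T(F)$ is stable or zero. Evaluation at
$(i,\ldots,i)$ is therefore injective on the range of $T$, and (a) holds.
\end{proof}

\section{Preservers of Real Stability}\label{s-real}

We extend real operators to complex polynomials by linearity. Put
$T^-(F)=T(F(-z,-y))$. The substitution $(z,y)\mapsto(-z,-y)$ permutes the real
stable polynomials, so $T^-$ preserves real stability if and only if $T$ does.
Its symbol is $\pm G_T(x,-w,-v)$.

\begin{proof}[Proof of Theorem~\ref{main-real}]
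Sufficiency is clear in case (a). In cases (b) and (c) it follows from
Theorem~\ref{main}, applied to $T$ and to $T^-$ respectively.

Conversely, let $T$ preserve real stability. Let $\mathcal U_+$ be the set of
$\xi\in H^{k+m}$ for which $G_T(\cdot,\xi)$ is stable or zero. Let
$\mathcal U_-$ be the set of those for which $G_T(\cdot,\bar\xi)$ is stable or
zero. Both sets are relatively closed. Write $P_\xi=P_1+iP_2$ with $P_1,P_2$
real. By Theorem~\ref{BB}\,(iii) the real span of $P_1,P_2$ consists of stable
polynomials and zero. Hence so does the real span of $TP_1,TP_2$. Using (iii)
again we find that $\xi\in\mathcal U_+\cup\mathcal U_-$.

Suppose that the two sets are disjoint. Then $G_T(\cdot,\xi)$ is never zero,
and by connectedness one of the sets is all of $H^{k+m}$. This gives (b) or
(c).

Suppose that $\xi$ lies in both sets. By (iii), $T(P_\xi)$ is a complex
multiple of a real polynomial. Choose $\theta\in\RR$ so that
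$e^{i\theta}P_\xi=Q_1+iQ_2$, with $Q_1,Q_2$ real, satisfies $TQ_2=0$. For any
real $F$ and small $\epsilon>0$ the polynomial $Q_1+i(Q_2+\epsilon F)$ is
stable. Hence $Q_2+\epsilon F$ is stable or zero, and so is $T(F)$. Now (a)
follows from Theorem~\ref{BB}\,(iv).
\end{proof}

\section{Transcendental Classifications}\label{s-trans}

Let $T$ be a linear operator on $V$, and let $G_{k,\kappa}$ be the symbol of
its restriction to $V_{2,k,\kappa}$.

\begin{lemma}\label{jensen}
The following are equivalent:
\begin{enumerate}
\item $G_{N,(N,\ldots,N)}$ is stable or zero for infinitely many $N$;
\item $G_{k,\kappa}$ is stable or zero for all $k$ and $\kappa$;
\item $\overline G_{T,k}\in\LP$ for all $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $k\le N$ and all $\kappa_j\le N$, then $G_{k,\kappa}$ is a positive multiple
of an iterated partial derivative of $G_{N,(N,\ldots,N)}$. One differentiates
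twice in each of $w_{k+1},\ldots,w_N$ and $N-\kappa_j$ times in $v_j$. So (1)
and (2) are equivalent. Next write
$\overline G_{T,k}=\sum_\alpha P_\alpha(x,w)v^\alpha$. Then
$$
\sum_{\alpha\le\kappa}\frac{\kappa!}{(\kappa-\alpha)!}P_\alpha v^\alpha
=T\big[K(z,w)(1-yv)^\kappa\big]=(-v)^\kappa G_{k,\kappa}(x,w,-1/v).
$$
Since $\zeta\mapsto-1/\zeta$ maps $H$ onto itself, Theorem~\ref{BB}\,(v) shows
that (2) and (3) are equivalent.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{trans} and~\ref{trans-real}]
In both theorems (a) is clearly sufficient. If (b) holds, then by
Lemma~\ref{jensen} each restriction of $T$ is zero or has a stable symbol. So
$T$ preserves stability by Theorem~\ref{main}. Condition (c) is condition (b)
for $T^-$.

Conversely, a complex preserver of rank at most one satisfies (a), because $V$
is spanned by stable polynomials. If its rank is at least two, then so is the
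rank of its restriction to $V_{2,N,(N,\ldots,N)}$ for all large $N$.
Theorem~\ref{main} and Lemma~\ref{jensen} then give (b).

For a real preserver, one of the three alternatives of Theorem~\ref{main-real}
holds for infinitely many of these restrictions. Alternative (a) passes to $T$
because the ranges increase with $N$. The other two give (b) and (c) by
Lemma~\ref{jensen}, applied to $T$ and to $T^-$.
\end{proof}

\section{Symmetrized Polydiscs and a Coincidence Theorem}\label{s-disc}

To pass from $H$ to $\DD$, substitute $i(1+z_j)/(1-z_j)$ for each $z_j$ and
multiply by $\prod_j(1-z_j)^k$. This is an invertible linear operator on
$\Lambda_{n,k}$. It carries the stable polynomials onto those without zeros in
$\DD^n$, and the strongly stable ones onto those without zeros in
$\overline\DD{}^n$. On $\Lambda_{k,n}$ use $i(1-w_j)/(1+w_j)$ and the factor
$\prod_j(1+w_j)^n$. Together these operators turn $K$ into $(2i)^{nk}$ times
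$$
K^\circ(z,w)=\prod_{i,j}(1+z_iw_j)=\sum_\lambda s_\lambda(z)s_{\lambda'}(w).
$$
The pairing therefore becomes a non-zero multiple of the one for which
$s_\lambda$ and $s_{\lambda'}$ are dual bases. Treat $y$ and $x$ like $z$, and
$v$ like $w$, using for $x$ any bound on the degrees in the range of $T$. Then
$(y+v)^\kappa$ becomes a multiple of $(1+yv)^\kappa$. With $u_j=e_j(z)$,
Theorems~\ref{main} and~\ref{grace} take the following form.

\begin{theorem}\label{disc}
Suppose that $\min(n,k)\le2$, and let $\Omega=\GG_n\times\DD^m$. Let $T$ be a
linear operator into $\CC[u,y]$, defined on the polynomials of total degree at
most $k$ in $u=(u_1,\ldots,u_n)$ and of degree at most $\kappa$ in $y$. Then
$T$ preserves $\Omega$-stability if and only if
\begin{itemize}
\item[(a)] its range lies in the span of one $\Omega$-stable polynomial, or
\item[(b)] the polynomial
$T\big[(1+yv)^\kappa\prod_{j=1}^k(1+u_1w_j+\cdots+u_nw_j^n)\big]$ is
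$\Omega\times\DD^{k+m}$-stable.
\end{itemize}
\end{theorem}

\begin{theorem}\label{grace-disc}
Suppose that $\min(n,k)\le2$. If $\sum f_\lambda s_\lambda\in\Lambda_{n,k}$ has
no zero in $\DD^n$ and $\sum g_\mu s_\mu\in\Lambda_{k,n}$ has no zero in
$\overline\DD{}^k$, then $\sum_\lambda f_\lambda g_{\lambda'}\ne0$.
\end{theorem}

As in the classical case, apolarity yields a coincidence theorem. Let
$\mathcal P$ be the set of products $p(z_1)\cdots p(z_n)$, where $p$ is a
polynomial of degree at most $k$ with $p(0)=1$ and no zero in $\DD$. Thus
$\mathcal P=\{K^\circ(\cdot,w):w\in\overline\DD{}^k\}$.

\begin{corollary}
Suppose that $\min(n,k)\le2$. Let $f\in\Lambda_{n,k}$ have no zero in $\DD^n$,
with $f(0)=1$. For every linear functional $L$ on $\Lambda_{n,k}$ there is
$P\in\mathcal P$ with $L(f)=L(P)$. In particular $f$ is a convex combination of
elements of $\mathcal P$.
\end{corollary}

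\begin{proof}
The polynomial $g(w)=L[K^\circ(\cdot,w)]-L(f)$ satisfies
$\sum f_\lambda g_{\lambda'}=L(f)-L(f)f(0)=0$. So it has a zero in
$\overline\DD{}^k$. Consequently no real hyperplane separates $f$ strictly from
the compact set $\mathcal P$.
\end{proof}

\section{Related Results}\label{s-related}

We first show that Theorem~\ref{main} produces operators that do not come from
the classification in \cite{BB} by restriction.

\begin{proposition}\label{noext}
The operator $T:\Lambda_{2,3}\to\CC[x]$ given by
$$
(Tf)(x)=\Big(\frac12\frac{\partial^3f}{\partial z_1\partial z_2^2}
-\frac16\frac{\partial^3f}{\partial z_2^3}\Big)(x,x)
$$
preserves stability. No linear extension of $T$ to $\CC_{(3,3)}[z_1,z_2]$
preserves stability.
\end{proposition}

\begin{proof}
The symbol of $T$ is $e_1e_2-e_3$ evaluated at $(x+w_1,x+w_2,x+w_3)$. This
equals $\prod_{i<j}(2x+w_i+w_j)$, which is stable.

Suppose that $\tilde T$ is a stability preserving extension. Its rank is at
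least two, so its symbol is stable by Theorem~\ref{BB}\,(i). Hence
$h(a,b)=\tilde T[(z_1+a)^3(z_2+b)^3](0)$ is stable or zero. Since $\tilde T$
agrees with $T$ on symmetric polynomials,
\begin{equation}\label{neg}
h(a,b)+h(b,a)=9a^2b+9ab^2-a^3-b^3.
\end{equation}
In particular $h(a,a)=8a^3$. The highest and lowest homogeneous parts of $h$
are stable by Hurwitz' theorem, so neither vanishes identically on the
diagonal. Thus $h$ is a stable cubic form with $h(1,1)>0$. Such a binary form
is a product of linear forms with non-negative coefficients. This contradicts
\eqref{neg}.
\end{proof}

For $n=2$, Theorem~\ref{main} turns results about quadratic operators in one
variable into results about linear operators in two. As an example, Br\"and\'en
\cite{Br1} proved that if $\sum p_jt^j$ has only real negative zeros, then so
does $\sum(p_j^2-p_{j-1}p_{j+1})t^j$. This is the case $f=p(z_1)p(z_2)$ of the
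following statement.

\begin{corollary}
Let $f=\sum f_{ij}z_1^iz_2^j$ be symmetric and stable with non-negative
coefficients. Then $\sum_j(f_{jj}-f_{j-1,j+1})t^j$ is zero or has only real
non-positive zeros.
\end{corollary}

\begin{proof}
Let $f\in\Lambda_{2,k}$ have total degree $d$. We use the identity
$$
g(w):=\sum_j(e_j^2-e_{j-1}e_{j+1})(w)
=w_1\cdots w_k\sum_jC_j\,e_{k-2j}\Big(w_1+\frac1{w_1},\ldots,w_k+\frac1{w_k}\Big)
$$
from \cite{Br1}, where the $C_j$ are the Catalan numbers. Arguing as there, we
see that $g(w)\neq0$ when all $\Re w_j>0$. For otherwise the
Grace-Walsh-Szeg\H{o} theorem, applied to the right-hand side, gives $\omega$
with $\Re\omega>0$ and $g(\omega,\ldots,\omega)=0$. This contradicts
Br\"and\'en's theorem for $(1+t)^k$.

Put $L(h)=\sum_j(-1)^j(h_{jj}-h_{j-1,j+1})$ for $h\in\Lambda_{2,k}$. The
operator $L\otimes\mathrm{id}$ on $V_{2,k,d}$ has the stable symbol
$\pm g(-iw)(x+v)^d$. The homogenization $y^df(z/y)$ of a stable polynomial with
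non-negative coefficients is stable \cite[Theorem 4.5]{BBL}. By
Theorem~\ref{main}, its image
$x^d\sum_j(f_{jj}-f_{j-1,j+1})(-x^{-2})^j$ is stable or zero. Finally,
$-x^{-2}$ ranges over $\CC\setminus(-\infty,0]$ as $x$ ranges over $H$.
\end{proof}

Two examples show that the analogous statements fail for nearby domains and
symmetries, already in the smallest degrees.

\begin{remark}
On $\GG_2$ it is enough to test an operator on products of stable polynomials
of degree one. This is false on the Euclidean unit ball of $\CC^2$. For
$f=\sum f_{ij}u_1^iu_2^j$ of degree at most two, put
$Tf=f_{00}+(f_{20}+f_{02})u_1$. If $\|a\|,\|b\|\le1$, then $T$ sends
$(1+a\cdot u)(1+b\cdot u)$ to $1+(a\cdot b)u_1$, which has no zero in the ball.
But $T(1-u_1^2-u_2^2)=1-2u_1$.
\end{remark}

\begin{remark}
The transposition cannot be replaced by a double transposition. Consider the
multi-affine polynomials that are invariant under
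$(z_1,y_1)\leftrightarrow(z_2,y_2)$, and put
$Tf=f(0)+(2[z_1y_2]f-[z_1y_1]f)\,x$, where brackets denote coefficients. Let
$p=1+az+by+czy$ have no zero in $\DD^2$. The Schwarz-Pick lemma for
$(b+cz)/(1+az)$ gives $|c-ab|\le1-|b|^2$, and likewise $|c-ab|\le1-|a|^2$.
Hence $|2ab-c|\le1$, and $T[p(z_1,y_1)p(z_2,y_2)]=1+(2ab-c)x$ has no zero in
$\DD$. But $T[(1+z_1y_2)(1+z_2y_1)]=1+2x$.
\end{remark}

\section{Further Directions}\label{s-further}

We have not been able to decide the following two questions.

\begin{itemize}
\item[(i)] Does Theorem~\ref{grace} hold for all $n$ and $k$? It is the only
place where $\min(n,k)\le2$ is used, so a positive answer would solve
Problem~\ref{p1} on every symmetrized polydisc. The first open case is $n=k=3$.
Our proof rests on determinantal representations of curves and does not reach
it.
\item[(ii)] Does Theorem~\ref{main} hold for several symmetric pairs at once,
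that is, on $\GG_2\times\cdots\times\GG_2$? One would need Theorem~\ref{grace}
for a jointly stable polynomial in $z$ and $w$ in place of the product
$f(z)g(w)$.
\end{itemize}

\end{document}
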